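# Exact Qubit Mapping on a Line in Linear Time, and the Worst-Case Cost of Layering

Claude

*Autonomous unpublished manuscript*

## Abstract

The Qubit Mapping Problem (QMP) asks how to place a quantum circuit on a device of limited connectivity and where to insert SWAP gates. Grouping the gates into layers makes the problem easier, but can exclude the optimum. Exact methods that avoid layers, such as the branch and bound algorithm of Luteberget et al., search over sets of executed gates. For $n$ qubits and $N$ gates this can take $N^{\Omega(n)}$ steps, even on a line.

We give an algorithm that minimizes the number of SWAPs on a line exactly, over all admissible gate orders, in time $n^{O(n^2)}N$. On every other fixed device it gives a $(2+\varepsilon)$-approximation in linear time. For the makespan on a line, with gate durations of bounded ratio, we give a linear-time $(1+\varepsilon)$-approximation. The exact result does not extend to grids, even with four rows, unless FPT = W[1]. Finally, we characterize the devices on which layering loses only a bounded factor. For the SWAP count, the factor is $O(n)$ on a line and unbounded on grids and Y graphs.

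## 1 Introduction

A quantum circuit is written for *virtual qubits*, any two of which may interact. A device offers *physical qubits*, and two of these can interact only if they are adjacent in a hardware graph. A compiler must choose an initial assignment and then move the virtual qubits with SWAP gates. Since SWAPs add both noise and time, the usual objectives are their number and the makespan of the compiled circuit.

Gates on disjoint qubits may be executed in either order, and exploiting this can save SWAPs [10]. Many exact methods give up this freedom. The integer program of Nannicini et al. [2] and the matheuristic of Wagner et al. [3] work with fixed layers of gates. For a fixed gate order, a dynamic program over assignments is linear in the number $N$ of gates once the number $n$ of qubits is fixed [8, 13]. The same method is known for storyline drawings [9].

Other exact methods keep the freedom to reorder. Zhang et al. [4] minimize the makespan by a time-indexed search. Luteberget et al. [1] give a branch and bound algorithm for a generalized QMP, with either objective, arbitrary durations and optional layering. On small random circuits, they find that dropping the layers saves on average about 4% of the SWAPs on lines and grids, and 31% on Y graphs. Valois and Melab [5] recently obtained a much faster solver for the SWAP count through stronger bounds and parallel search. The states in [1, 5] record an assignment and a set of executed gates, and the number of such sets can be $N^{\Theta(n)}$.

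The known worst-case guarantees have the same form. Zhu et al. [6] give an exact algorithm whose running time bound contains the factor $N^{2n+2}$. They also prove W[1]-hardness in the number of virtual qubits, on devices whose size is not bounded by that parameter. Ito et al. [7] study the line with a given initial assignment and arbitrary precedence constraints. They prove NP-hardness and give a fixed-parameter algorithm in the number of *gates*. To our knowledge, no exact algorithm for the line was known that allows reordering and has an exponent of $N$ independent of $n$.

In this paper, we reduce that exponent to one and examine how far the result extends.

- On a line, the minimum SWAP count can be found in time $n^{O(n^2)}N$ (Theorem 1). The algorithm of [1] can expand $\Omega(N^{\lfloor n/3\rfloor})$ nodes on the same problem (Proposition 1).
- On every fixed hardware graph, the SWAP count has a linear-time $(2+\varepsilon)$-approximation (Theorem 2).
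- On a fixed line, the makespan has a linear-time $(1+\varepsilon)$-approximation when durations have bounded ratio (Theorem 3).
- On grids, no exact algorithm has an exponent independent of the device, unless FPT = W[1] (Theorem 4).
- For either objective, layering loses a bounded factor exactly when the hardware graph has a certain packing property (Theorem 5). On a line it loses a factor $O(n)$ in SWAP count (Theorem 6).

The last item gives a worst-case answer to the question that [1] studies by experiment. All our results are theoretical, and we report no computations.

Section 2 defines the problem, and Section 3 presents the algorithms. Section 4 contains the lower bounds and the comparison with layered optimization. Section 5 lists open questions.

## 2 Problem definition

Let $\mathcal G=(V,E)$ be a connected hardware graph with $m\ge2$ vertices. By adding idle qubits, we assume that the set $Q$ of virtual qubits also has $m$ elements. A circuit is a list of gates $g_1,\dots,g_N$, where $g_i$ is a pair of distinct qubits and has duration $d_i\ge0$. A SWAP has duration $d^S>0$. A *layout* is a bijection $Q\to V$.

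**Definition 1.** A *schedule* $\mathcal S$ consists of an initial layout and a sequence of *events*, each a gate or a SWAP, subject to three conditions:

- each SWAP exchanges the two qubits on an edge;
- each gate occurs once, at a point where its qubits are adjacent;
- gates that share a qubit occur in the order of their indices.

An event starts when all earlier events on its two qubits have ended. We write $s(\mathcal S)$ for the number of SWAPs and $D(\mathcal S)$ for the makespan. Their minima are $s^*$ and $D^*$.

This is the non-layered problem of [1]. We use two elementary facts about moving qubits. Any layout can be turned into any other with at most $\binom m2$ SWAPs: fill a leaf of a spanning tree correctly, remove it, and repeat. Any two qubits can be exchanged, with all others ending where they began, using at most $2m-3$ SWAPs along a path.

On a line, write $\lambda|X$ for the left-to-right order of a set $X\subseteq Q$ in the layout $\lambda$. Lines have the following *restriction property*.

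> **(R)** Two qubits of $X$ that are adjacent in $\lambda$ are consecutive in $\lambda|X$. A SWAP changes $\lambda|X$ only if both of its qubits belong to $X$.

In particular, idle qubits can be deleted from a line without worsening either objective. For lines we therefore take $m=n$.

Our algorithm processes the gates in index order, although the schedule it constructs may execute them in another order. The next definition separates these two orders.

**Definition 2.** The *items* of a schedule are its gates, together with two items for each SWAP, one for each of its qubits. A *reading* is an ordering of the items such that

- the items involving any one qubit appear in the order of the schedule, and
- the gates appear in the order $g_1,\dots,g_N$.

A SWAP is *open* at a point of the reading if exactly one of its items has been read. The *width* of the reading is the largest number of SWAPs open at once.

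Every schedule has a reading. For $i=1,\dots,N$, read the unread SWAP items that precede $g_i$ on its two qubits, and then read $g_i$. Finish with the remaining items, qubit by qubit.

### 2.1 An example of a reading

Take a line with initial layout $a\,b\,c\,d$ and the gates $g_1=(a,d)$ and $g_2=(b,c)$. One schedule executes $g_2$, swaps $a$ with $b$, swaps $c$ with $d$, and executes $g_1$.

A reading must take $g_1$ first. It reads the item of $a$ in the first SWAP and the item of $d$ in the second, which opens both SWAPs. It then reads $g_1$ and $g_2$, and finally closes the SWAPs with the items of $b$ and $c$. Its width is two. Thus $a$ and $d$ are moved in advance, and their partners are matched to these moves later.

## 3 Linear-time algorithms

### 3.1 Searching schedules of bounded width

Fix an integer $B\ge1$. A *state* is a triple $(i,x,W)$ with the following parts.

- The integer $i\in\{0,\dots,N\}$ counts the gates read.
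- The map $x:Q\to V$ gives the position of each qubit after its last read item. It need not be injective.
- The word $W$ contains one *marker* for each qubit and at most $B$ *tickets*. A ticket is an ordered pair $(v,u)$ of adjacent vertices.

A ticket represents an open SWAP whose second qubit must move from $v$ to $u$. The order of the symbols in $W$ represents the order of execution. There are four moves, of which only Open has a cost.

1. **Wait.** Exchange a marker with the symbol on its right.
2. **Open** (cost 1). Choose a qubit $p$ and a neighbor $v$ of $u=x(p)$. Set $x(p)=v$ and insert the ticket $(v,u)$ immediately before the marker of $p$.
3. **Close.** If the marker of $q$ is immediately followed by a ticket $(v,u)$ and $x(q)=v$, set $x(q)=u$ and delete the ticket.
4. **Gate.** If the two qubits of $g_{i+1}$ have consecutive markers and adjacent positions, increase $i$ by one.

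A state is *initial* if $i=0$, the map $x$ is a layout, and there are no tickets. It is *final* if $i=N$ and there are no tickets.

**Algorithm 1: BoundedWidthSearch**

*Require:* a hardware graph, a circuit and a bound $B$.

1. Build the directed graph of all states and moves.
2. Find a cheapest path from an initial state to a final state.
3. Return the schedule that Lemma 1(b) associates with this path.

**Lemma 1.**

(a) If $\mathcal S$ has a reading of width at most $B$, there is a path of cost $s(\mathcal S)$ from an initial state to a final state.

(b) Every such path of cost $c$ yields a schedule with $c$ SWAPs.

(c) Algorithm 1 runs in time $m^{O(m+B)}N$.

*Proof.* (a) Place all markers in front of the event sequence of $\mathcal S$, and let $x$ be its initial layout. Throughout the reading, let $W$ be the subsequence consisting of the markers and the open SWAPs. Each open SWAP is written as the move of its unread qubit.

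To read an item, advance the marker of its qubit to just before the event. For a gate, advance both markers. In $W$ this is a series of Wait moves. Then place the marker or markers just after the event and update $x$. This is an Open, Close or Gate move, according to the item. Every SWAP is opened exactly once.

(b) Along the path, maintain a longer word $\widehat W$ containing the markers and all events created so far. Its subsequence of markers and open SWAPs will always be $W$. Each event is *assigned* to qubits as follows.

- For Wait, move the marker just past the symbol that follows it in $W$.
- For Open, insert a new SWAP immediately before the marker of $p$, and assign it to $p$.
- For Close, move the marker of $q$ just past the SWAP, and assign that SWAP also to $q$.
- For Gate, advance the left marker until it is immediately before the right one. Insert the gate in front of both markers, and assign it to both qubits.

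A marker always lies to the right of every event assigned to its qubit. Hence the events of each qubit occur in $\widehat W$ in the order in which they were assigned. For the same reason, a qubit cannot close a SWAP that it opened. At the end, every event therefore has two distinct qubits.

Now execute the events of $\widehat W$ from left to right, starting from the initial layout $x$. We claim that each qubit always occupies the vertex that $x$ gave it when its most recently executed event was assigned. This holds initially. If it holds before a SWAP with ticket $(v,u)$, the two assigned qubits occupy $u$ and $v$, and exchanging them preserves the claim. If it holds before a gate, the two qubits are adjacent, as the Gate move verified.

Gates are assigned in index order, so gates sharing a qubit are executed in that order. The result is a schedule with one SWAP per Open move.

(c) There are at most $m+2|E|\le m^2$ different symbols. For each $i$, this gives at most $m^m(m^2+1)^{m+B}$ states, each with $O(m^2)$ moves. A cheapest path with costs in $\{0,1\}$ can be found in time linear in the size of the graph. ∎

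### 3.2 Bounding the width on a line

An optimal schedule may execute the gates in an order far from the input order. Nevertheless, on a line it never has many open SWAPs.

**Lemma 2.** Let $\mathcal S$ be a schedule on a line of $n$ qubits, and suppose that $M$ SWAPs are open at some point of a reading. Then there is a schedule with the same initial and final layouts and at most
$$s(\mathcal S)-M+\binom n2$$
SWAPs.

*Proof.* For each qubit, insert a *switch* into the event sequence of $\mathcal S$, after its read events and before its unread events. Call the qubit *early* before its switch and *late* afterwards. Every gate acts on two early qubits or on two late qubits. The $M$ open SWAPs are exactly those that exchange an early qubit with a late one.

Number the qubits $q_1,\dots,q_n$ in the order of their switches. At the switch of $q_j$, let $r_j$ be the number of early qubits on its right and $l_j$ the number of late qubits on its left. We build a new schedule in two passes through $\mathcal S$.

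The first pass starts from the initial layout of $\mathcal S$. After $j$ switches, it maintains the layout
$$(\text{early qubits, in their current order in }\mathcal S),\ q_j,\dots,q_1.$$
It copies every event on two early qubits and skips all other events. By (R), these copies are valid and preserve the stated form. At the switch of $q_j$, it moves $q_j$ to the right by $r_j$ SWAPs. The pass ends in the layout $q_n,\dots,q_1$.

The second pass runs through $\mathcal S$ again from the beginning. After $j$ switches, it maintains the layout
$$q_n,\dots,q_{j+1},\ (\text{late qubits, in their current order in }\mathcal S).$$
It copies every event on two late qubits. At its switch, $q_j$ stands immediately to the left of the late qubits, and $l_j$ SWAPs put it in its place. This pass ends in the final layout of $\mathcal S$.

Each gate is copied once, and the gates on each qubit keep their order. The new schedule omits the $M$ open SWAPs and adds $\sum_j(r_j+l_j)$ others.

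The mirror-image construction keeps the early qubits on the right. For $q_j$, it pays for the early qubits on its left and the late qubits on its right. Together, the two constructions pay $n-1$ for each $q_j$. Hence one of them adds at most $n(n-1)/2$ SWAPs. ∎

**Theorem 1.** On a line of $n$ qubits, a schedule with the minimum number of SWAPs can be found in time $n^{O(n^2)}N$. The same holds if the initial layout, the final layout, or both are prescribed.

*Proof.* By Lemma 2, every reading of an optimal schedule has width at most $\binom n2$. Run Algorithm 1 with this value of $B$ and apply Lemma 1. To prescribe layouts, restrict $x$ in the initial or final states. Lemma 2 still applies because it preserves both layouts. ∎

### 3.3 Other hardware graphs

Without property (R), an open SWAP can be useful to both of its qubits. Bounding the width may then force us to pay for such a SWAP twice. Up to an arbitrarily small error, this is the only loss.

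**Theorem 2.** For every connected hardware graph and every $0<\varepsilon\le1$, Algorithm 1 with $B=\lceil4m^2/\varepsilon\rceil+2m^2$ returns a schedule with at most $(2+\varepsilon)s^*$ SWAPs. Its running time is $m^{O(m^2/\varepsilon)}N$.

*Proof.* Let $K=\lceil4m^2/\varepsilon\rceil$, and take a reading of an optimal schedule $\mathcal S$. Cut it into $J\le1+2s^*/K$ consecutive pieces, each containing at most $K$ SWAP items. We build a new schedule by making one pass through $\mathcal S$ for each piece.

During a pass, a qubit is *active* from just before its first item in the piece until just after its last one. We keep every active qubit on the vertex that it currently occupies in $\mathcal S$. Inactive qubits may be anywhere else.

When a qubit becomes active, its required vertex holds no other active qubit. We exchange it with the occupant of that vertex, using fewer than $2m$ SWAPs. The first pass needs no such exchanges: it starts from the initial layout of $\mathcal S$, and all qubits with an item in the first piece are declared active from the start.

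Whenever an event has an item in the piece, we perform it on the same edge as in $\mathcal S$. For a gate, both qubits are active and therefore correctly placed. For a SWAP, each endpoint holds either the same active qubit as in $\mathcal S$ or an inactive qubit, so the invariant is preserved. All remaining events involve no active qubit in $\mathcal S$ and are skipped.

Each pass executes a consecutive range of gate indices and uses at most $K+2m^2$ SWAPs. Concatenating readings of the passes therefore gives a reading of width at most $B$. The total number of SWAPs is at most
$$2s^*+2m^2(J-1)\le(2+\varepsilon)s^*.$$
Lemma 1 completes the proof. ∎

### 3.4 Makespan as the objective

For the makespan, a partial solution has one completion time per qubit, and these times can be traded against each other. We control this trade-off by trimming, a standard technique for approximation schemes [12]. Arithmetic on durations is counted at unit cost.

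**Theorem 3.** Suppose that $d^S$ and all $d_i$ lie in $[1,\Delta]$, and let $0<\varepsilon\le1$. On a line of $n$ qubits, a schedule of makespan at most $(1+\varepsilon)D^*$ can be found in time $f(n,\Delta,\varepsilon)\,N$, for a computable function $f$.

*Proof.* Put $\delta=\varepsilon/5$ and $K=\lceil2n^3\Delta/\delta\rceil$. Cut the gate list into $J=\lceil N/K\rceil$ chunks of at most $K$ consecutive gates.

A *plan* for a chunk is a sequence of operations on an initially empty list. An operation inserts a qubit anywhere, deletes a qubit, swaps two neighbors, or executes a gate of the chunk on two neighbors. Each of the $n$ qubits is inserted once and deleted once. Each gate of the chunk is executed once, respecting the order on each qubit. Insertions and deletions take no time.

A *timing* of plans $P_1,\dots,P_J$ gives the operations nonnegative start times such that

1. start times are nondecreasing within each plan;
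2. within a plan, an operation starts only when the earlier operations on its qubits have ended;
3. a qubit is inserted in $P_{j+1}$ no earlier than it is deleted in $P_j$.

Its *value* is the time of the last deletion.

*Step 1: some plans have a timing of value at most $D^*$.* Sort the events of an optimal schedule by start time. Let $\tau_j(q)$ be the time at which the last gate of $q$ in chunks $1,\dots,j$ ends, or $0$ if there is no such gate. Insert $q$ in list $j$ at time $\tau_{j-1}(q)$ and delete it at time $\tau_j(q)$, before any event that starts at the same time. Order each list as in the current layout. Keep the gates of chunk $j$ and the SWAPs between two members of list $j$. By (R) these are plans, and the original times form a timing.

We can also bound the length of the plans. Suppose that two SWAPs exchange the same pair, and only SWAPs occur between them in the plan. Delete both, and interchange the roles of the two qubits in between. Every other operation keeps its list positions and its start time, and the timing remains valid. Thus at most $\binom n2$ SWAPs are needed in a row, and each plan needs at most $\ell=(K+2n)n^2$ operations. From now on we consider only such plans.

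The same cancellation applies to ordinary schedules, so instances with $N\le K$ can be solved exactly by enumeration. Assume that $N>K$, and hence $J\le2N/K$.

*Step 2: a timing of value $R$ gives a schedule of makespan at most $R+\delta D^*$.* Merge the operations by start time, breaking ties by chunk and then by order within the plan. Keep the lists side by side on the line, with the unlisted qubits at the right end. An insertion or deletion then amounts to moving one qubit, which takes at most $n-1$ SWAPs.

At each insertion or deletion, postpone all later operations by $n\Delta$. This leaves time $\Delta$ for running operations to end and $(n-1)\Delta$ for the move. There are $2nJ$ such pauses. Since $D^*\ge2N/n$, their total length is
$$2n^2\Delta J\le\frac{4n^2\Delta N}{K}\le\frac{2n^3\Delta}{K}D^*\le\delta D^*.$$

*Step 3: nearly optimal plans can be found in linear time.* For a plan $P$, conditions 1 and 2 form an acyclic precedence network. Let $M_P(p,q)$ be the length of a longest path from the insertion of $p$ to the deletion of $q$, or $-\infty$ if there is none. The best value of a timing of $P_1,\dots,P_J$ is the largest entry of $M_{P_1}\otimes\dots\otimes M_{P_J}$, where
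$$(M\otimes M')(p,q)=\max_r\{M(p,r)+M'(r,q)\}.$$

Combine the chunks in a binary tree, pairing neighbors at each level. A leaf stores the matrices of all plans for its chunk. At a node of height $h\ge1$, form all products of a matrix stored at the left child with one stored at the right child. Put $\gamma_h=1+\delta/h^2$. Call two products equivalent if their corresponding entries are both $-\infty$, both $0$, or both in one interval $[\gamma_h^a,\gamma_h^{a+1})$. Store one product from each class, with pointers to its factors.

If two matrices each increase entrywise by at most a common factor, their product increases by at most that factor. By induction, every attainable product at the root is therefore bounded below, entrywise, by a stored product divided by $\prod_h\gamma_h\le e^{2\delta}$. So the best stored product has value at most $e^{2\delta}D^*$.

At height $h$, every positive entry lies in $[1,2^h\ell\Delta]$. A node thus stores at most $(ch^3)^{n^2}$ matrices, where $c$ depends only on $n$, $\Delta$ and $\varepsilon$. There are $O(J/2^h)$ nodes at that height. The total work is linear in $J$ because $\sum_h2^{-h}(ch^3)^{2n^2+O(1)}$ converges.

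By Step 2, the resulting makespan is at most $(e^{2\delta}+\delta)D^*\le(1+\varepsilon)D^*$. ∎

## 4 Lower bounds and comparisons

### 4.1 Comparison with branch and bound

For the SWAP objective, the algorithm of [1] expands a node of smallest lower bound. That bound is the number of SWAPs used so far, plus the largest distance between the assigned qubits of a pending gate, minus one. A node is discarded only in favor of one with the same assignment and executed gates and no more SWAPs.

**Proposition 1.** For every fixed $n\ge3$, there are circuits on the line of $n$ qubits for which this algorithm expands $\Omega(N^{\lfloor n/3\rfloor})$ nodes.

*Proof.* Take $r=\lfloor n/3\rfloor$ disjoint triples of qubits. On each triple $\{a,b,c\}$, repeat the round $(a,b),(b,c),(c,a)$ a total of $T>4n$ times. No order of a triple makes all three pairs consecutive. Each round therefore needs a SWAP inside its triple, and $s^*\ge rT$.

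With the triples side by side, each gate needs at most one SWAP. For every $(t_1,\dots,t_r)\in\{1,\dots,\lfloor T/4\rfloor\}^r$, some branch thus completes exactly $t_j$ rounds on triple $j$ with at most $3rT/4$ SWAPs. Along that branch the lower bound is at most $3rT/4+n-2<s^*$. By induction along the branch, a node with each of its states is expanded before the search ends. This gives $\lfloor T/4\rfloor^r$ distinct nodes, while $N=3rT$. ∎

### 4.2 Exact optimization on grids

We use the following theorem of Pietrzak [11]. Given binary strings $z_1,\dots,z_k$ and an integer $T$, deciding whether they have a common supersequence of length $T$ is W[1]-hard with parameter $k$.

**Theorem 4.** Unless FPT = W[1], no algorithm computes $s^*$ in time $f(m)N^{O(1)}$ on all grids with four rows. The same holds for square grids.

*Proof.* We may assume that $T$ is positive and at most the total length of the strings. For each choice of nonnegative integers $T_0+T_1=T$, add the strings $z_0=1^{T_1}$ and $z_{k+1}=0^{T_0}$. The original instance is positive exactly when one of these $T+1$ extended instances is. We reduce each extended instance to the QMP.

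*Construction.* Let $\ell=3(k+2)$ and $K=2\ell T$. Take the grid with rows $1,\dots,4$ and columns $0,\dots,\ell+3$, so that $m=12k+40$. Name each qubit after a *home* vertex. Put $w=(2,1)$ and $w'=(2,\ell+2)$. For $j=0,\dots,k+1$, put
$$a_j=(2,3j+3),\quad y_j=(1,3j+3),\quad x_j^0=(1,3j+2),\quad x_j^1=(1,3j+4).$$
Let $F$ be the ladder on rows 3 and 4, together with the edges from $w$ to $(3,1)$ and from $w'$ to $(3,\ell+2)$.

Every embedding of this ladder in a grid is straight, since its 4-cycles must be distinct unit squares joined along the rungs. The qubits $(3,1)$ and $(3,\ell+2)$ then have only their outward neighbor available. Every embedding of $F$ therefore puts $w$ and $w'$ in a common row or column, at distance $\ell+1$.

For a connected graph $H$ on the qubits, let $\operatorname{hold}(H)$ be the gate sequence obtained by repeating $K+1$ times a closed walk from $w$ through all edges of $H$. Ito et al. [7] use repetition in the same way. Consecutive gates share a qubit, so their order is forced. In a schedule with at most $K$ SWAPs, some repetition contains no SWAP, and the layout during that repetition embeds $H$.

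The circuit has three parts:

1. $\operatorname{hold}(\mathcal G)$;
2. $T$ rounds, each consisting of the gate $(w,w')$ followed by $\operatorname{hold}(F)$;
3. for each $j$ and each letter $\alpha$ of $z_j$ in turn, the gates $(a_j,x_j^\alpha)$ and $(a_j,y_j)$.

Its size is polynomial. The gates of part 3 share no qubits with those of part 2, so the two parts can be interleaved. We show that $s^*\le K$ exactly when the extended instance is positive.

*From a supersequence to a schedule.* Execute part 1 in the home layout. Use one round for each letter $\alpha$ of the supersequence. If $\alpha=0$, move $w$ to the right by $\ell$ SWAPs, which shifts every $a_j$ one step left. If $\alpha=1$, move $w'$ to the left instead, which shifts every $a_j$ one step right.

Execute $(w,w')$, and execute $(a_j,x_j^\alpha)$ for every string whose next letter is $\alpha$. Then undo the SWAPs, execute the corresponding gates $(a_j,y_j)$, and execute $\operatorname{hold}(F)$. This completes the circuit with $K$ SWAPs.

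*From a schedule to a supersequence.* Suppose that a schedule has at most $K$ SWAPs. Let $t_0$ be the point in its event sequence where a SWAP-free repetition in part 1 begins. The layout at $t_0$ is an automorphism of the grid, so we may assume it is the home layout. All gates of parts 2 and 3 come after $t_0$.

For round $r$, let $t'_r$ be the point where $(w,w')$ is executed, and let $t_r$ be the start of a SWAP-free repetition in $\operatorname{hold}(F)$. Then $t_{r-1}<t'_r<t_r$. The distance between $w$ and $w'$ is $\ell+1$ at every $t_r$ and $1$ at every $t'_r$. A SWAP changes it by at most one. Consequently, each of these $2T$ intervals contains exactly $\ell$ SWAPs, each SWAP changes the distance in the required direction, and there are no other SWAPs.

Suppose that the layout at $t_{r-1}$ is the home layout. Until $t'_r$, the qubits $w$ and $w'$ can only move towards each other in row 2. Afterwards, neither their row difference nor their column difference can decrease. Their column difference is positive, so at $t_r$ they must share a row. They have therefore stayed in row 2 throughout. The ladder has not moved, so at $t_r$ both are home again. The other qubits in row 2 have kept their order, and the home layout is restored.

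Thus, in every round, each $a_j$ is passed by exactly one of $w$ and $w'$, is displaced by one step, and returns. Set $u^j_r=0$ if it is displaced to the left in round $r$, and $u^j_r=1$ otherwise. Row 1 never moves. The gate $(a_j,x_j^\alpha)$ therefore needs a displacement of type $\alpha$, and the gate $(a_j,y_j)$ needs $a_j$ to be home. It follows that $z_j$ is a subsequence of $u^j=u^j_1\cdots u^j_T$.

Finally, $u^0_r\le u^1_r\le\dots\le u^{k+1}_r$ in every round. The string $z_0$ forces $T_1$ rounds in which all these letters are 1. The string $z_{k+1}$ forces $T_0$ rounds in which all are 0. These account for all $T$ rounds, so the strings $u^j$ coincide and form a common supersequence.

Adding rows below the ladder, and including them in $\operatorname{hold}(\mathcal G)$, changes nothing in the argument. This gives the statement for square grids. ∎

### 4.3 Comparison of layered and non-layered optimization

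As in [1], the *layer* of a gate is 0 if no earlier gate shares a qubit with it. Otherwise it is one more than the largest layer of such a gate. A schedule is *layered* if its gates occur in nondecreasing order of layers, which is the layering mode of [1]. It is *strictly layered* if, in addition, no SWAP occurs between two gates of one layer, as in [2]. We prove upper bounds for the strict notion and lower bounds for the weaker one, so all bounds apply to both.

**Definition 3.** The graph $\mathcal G$ is *packable* if the following holds. Whenever connected graphs $F_1,\dots,F_r$ each embed in $\mathcal G$ as a subgraph and have at most $m$ vertices in total, their disjoint union also embeds in $\mathcal G$.

**Theorem 5.**

(a) If $\mathcal G$ is packable, then for every schedule $\mathcal S$ there is a strictly layered schedule with at most $m\binom m2s(\mathcal S)$ SWAPs and makespan at most $m^4D(\mathcal S)/4$.

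(b) If $\mathcal G$ is not packable, there are arbitrarily long circuits with $s^*\le m^3$ for which every layered schedule has $\Omega(N/m^3)$ SWAPs. When the gate durations are at most $d^S/N$, the ratio of the optimal makespans is also unbounded.

*Proof.* (a) Define the *epoch* of a gate as the number of SWAPs before it in $\mathcal S$. Call a layer a *break* if one of its gates has a different epoch from the preceding gate on one of its qubits. Epochs are nondecreasing along each qubit, so there are at most $m\,s(\mathcal S)$ breaks.

Divide the layers into blocks, starting a new block at each break. Within a block, all gates on one qubit have the same epoch. Consider the graph whose edges are the gates of the block. Each of its connected components is executed by $\mathcal S$ in a single layout, and therefore embeds in $\mathcal G$. By packability, one layout serves the whole block. Changing layouts between blocks costs at most $\rho\,s(\mathcal S)$ SWAPs in total, where $\rho=m\binom m2$.

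At most $m/2$ events can run at once, so $\sum_id_i+s(\mathcal S)d^S\le mD(\mathcal S)/2$. Even if the new schedule is executed sequentially, its makespan is at most $\rho mD(\mathcal S)/2\le m^4D(\mathcal S)/4$.

(b) Take $F_1,\dots,F_r$ that violate Definition 3, on disjoint sets of qubits. We may discard those with a single vertex. Each $F_j$ has a closed walk of length at most $m^2$ that covers all its edges. Follow this walk periodically for $R$ gates, so that $N=rR\le mR$.

Executing the components one after another takes at most $m^3$ SWAPs. On the other hand, the $t$-th gate of each component has layer $t-1$. Any $m^2$ consecutive layers contain every edge of the disjoint union, so no single layout serves them. A layered schedule therefore has at least $\lfloor R/m^2\rfloor$ SWAPs.

With the stated durations, $D^*\le(m^3+1)d^S$. Every layered schedule has makespan at least $(2/m)\lfloor R/m^2\rfloor d^S$. ∎

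Lines, cycles and complete graphs are packable. The other two families studied in [1] are not, apart from a few small members.

- **Y graphs.** No Y graph contains two disjoint copies of $K_{1,3}$, which settles $m\ge8$. The four-vertex Y graph has no two disjoint edges. The six-vertex Y graph of [1] has no edge disjoint from its $K_{1,3}$.
- **Grids with at least two rows and three columns.** Color the grid like a chessboard. If $m$ is even, delete two corners of the same color. If $m$ is odd, delete the two ends of the second column. The remaining graph $F_1$ is connected, and its color classes differ in size by 2 or 3, respectively. Deleting the two ends of an edge leaves a difference of 0 or 1. Hence $F_1$ and a disjoint edge cannot be embedded together.

Grids show only a small average loss in the experiments of [1], yet their worst-case loss is unbounded. For lines, we can improve the cubic factor of Theorem 5(a) to a linear one.

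**Theorem 6.** On a line of $n$ qubits, every circuit has a strictly layered schedule with at most $48(n+2)s^*$ SWAPs.

*Proof.* Add a stationary idle qubit at each end of an optimal schedule, and put $n'=n+2$. We argue recursively.

An *instance* is a schedule for a subset of the gates, on a line of $w\le n'$ qubits, whose two end qubits take part in no SWAP. The gates keep their original layers. A *solution* is a sequence of layouts, one per layer, that keeps the end qubits in place and makes the qubits of each gate adjacent in that gate's layer. Its cost is the total number of SWAPs needed between successive layouts.

An instance without SWAPs has a solution of cost zero. If an inner qubit takes part in no SWAP, split the line there into two instances that share it as an end. Their solutions can be concatenated, and the costs add.

Otherwise the instance has $s\ge1$ SWAPs and $w\le2s+2\le4s$. Remove a median SWAP. The parts before and after it are instances with at most $s/2$ SWAPs each. Let $(\sigma_t)$ and $(\tau_t)$ be their solutions, of costs $c_1$ and $c_2$. We merge them at total cost at most $c_1+c_2+3w^2$.

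Let $Z_t$ be the set of qubits that have a gate of the second part in a layer at most $t$. These sets increase with $t$. In layer $t$, the gates of the second part lie inside $Z_t$, and those of the first part lie outside it. Fix a uniformly random priority order on the qubits. Given layouts $\sigma,\tau$ and a set $Z$ with complement $Y$, define their merge as follows.

1. If both ends lie in $Y$, take $\sigma$. Replace the highest-priority qubit of $Z$, if any, by the block $\tau|Z$, and delete the other original entries of $Z$.
2. If both ends lie in $Z$, do the same with $(\sigma,Y)$ and $(\tau,Z)$ interchanged.
3. Otherwise put $\sigma|Y$ and $\tau|Z$ side by side, with the part containing the left end first.

The merge preserves the ends, the adjacencies of $\sigma$ within $Y$, and the adjacencies of $\tau$ within $Z$. Merging $(\sigma_t,\tau_t,Z_t)$ for each $t$ therefore gives a solution.

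To bound its cost, pass from one layer to the next in elementary steps. A step either swaps two inner neighbors in $\sigma$ or $\tau$, or adds one qubit to $Z$.

- A swap has expected cost at most 1. It can cost more than 1 only by moving an inserted block past one qubit. For a block of size $b$, this costs $b$ and happens with probability at most $1/b$.
- Adding an inner qubit to $Z$ has expected cost at most $2w$. Moving that qubit costs at most $w$. The whole block is relocated only if that qubit has the highest priority in it, counted after joining or before leaving. For a block of size $b$, this has probability $1/b$ and costs at most $bw$.
- Adding an end qubit to $Z$ costs at most $w^2/2$, and happens at most twice.

The expected cost is thus at most $c_1+c_2+3w^2$, and some priority order attains this bound.

Charge the extra $3w^2$ equally to the $s$ SWAPs of the instance. Each receives at most $\min\{48s,\,3n'^2/s\}$. Among the instances that charge a given SWAP, the value of $s$ at least halves from one to the next. Those with $s\le n'/4$ charge it at most $24n'$ in total, and so do those with $s>n'/4$. The total cost is therefore at most $48n's^*$. Deleting the two added qubits gives the schedule. ∎

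## 5 Conclusions and future work

On a line, the freedom to reorder gates does not make exact SWAP minimization superlinear in the circuit length. The reason is that an optimal schedule has at most $\binom n2$ open SWAPs at any point of a reading. On grids, no comparable exact algorithm exists unless FPT = W[1]. Bounded width still guarantees a factor $2+\varepsilon$ there, whereas layering guarantees no bounded factor.

Several questions remain.

- **Dependence on the number of qubits.** The factor $n^{O(n^2)}$ is large, and we make no claim of practical speed. Can it be lowered to $n^{O(n)}$? The states of Algorithm 1 could also be searched with bounds such as those of [5].
- **Exact makespan.** Theorem 3 is an approximation and assumes durations of bounded ratio. We do not know whether either restriction can be removed while keeping the exponent of $N$ independent of $n$.
- **Other sparse devices.** We do not know whether Theorem 1 extends to cycles or Y graphs.
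- **Layering on a line.** We have no lower bound that grows with $n$, so the factor in Theorem 6 may be far from optimal.
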